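\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\dist}{\operatorname{dist}}

\title{Common Limits of Feigenbaum Maps\\ with and without a Plateau}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider unimodal maps which are constant on an interval and have a large integer order $\ell$ at its edges. Their renormalizations converge to a universal solution of the Feigenbaum equation which still has a plateau. As $\ell\to\infty$, these solutions and the classical ones tend to the same map. This proves a conjecture of Levin and \'Swi\c{a}tek for the Feigenbaum equation of every combinatorial type. The common limit exists for all bounded combinatorics, periodic or not, and along all real exponents.
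\end{abstract}

\section{Introduction}
\subsection{Renormalization at infinite criticality.}
Critical circle homeomorphisms and critical circle covers with Fibonacci combinatorics are topologically different, but their fixed points of renormalization solve one functional equation. Levin and \'Swi\c{a}tek \cite{LS12} discovered that the two families of fixed points merge when the critical exponent goes to infinity. Conjecture 1 of \cite{LS12} predicts that this is the rule. A class of maps with one critical value whose renormalizations converge should have a topologically different companion. Renormalizations in the companion class should converge to solutions of the same equation, and the two families should have a common limit at infinite criticality. As the test of this prediction they proposed the Feigenbaum equation
\begin{equation}\label{feig}
\tau H^p(x)=H(\tau x),\qquad 0\le x\le \tau^{-1},
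\end{equation}
for which no companion class was known. We find that class and prove the conjecture for~(\ref{feig}), with every period and every order type.

The classical side is well studied. For even exponents the convergence of renormalization is due to Sullivan \cite{Su} and McMullen \cite{McM}. Fixed points exist for all real exponents \cite{Ma}, and convergence has been extended to exponents near even integers \cite{GY}. The limit of the fixed points as the exponent grows was constructed with computer assistance for period doubling by Eckmann and Wittwer \cite{EW}, and for all periodic combinatorics in \cite{LS05}.

To see where a companion should be sought, replace the extra turn of a circle cover by a constant. The result is a circle map with a flat interval, as in \cite{GJSTV}, with the same post-critical dynamics. So we flatten the unimodal map.

\subsection{Statement of the results.}
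\paragraph{The classes of dynamics.}
\begin{defi}
Let $\ell>1$ be real and $a<0<x^-\le x^+<1<b$. Consider a map $H:[a,b]\to[0,b]$ with $H(0)=1$, $H(a)=H(b)=b$ and
\[ H=(E^-)^\ell \mbox{ on } [a,x^-],\qquad H=0 \mbox{ on } Z=[x^-,x^+],\qquad H=(E^+)^\ell \mbox{ on } [x^+,b], \]
where $E^\pm$ are $C^3$ diffeomorphisms onto $[0,b^{1/\ell}]$ with non-positive Schwarzian derivative. If $x^-<x^+$, we write $H\in\cF_\ell$ and call $Z$ the plateau. If $x^-=x^+$ and $E^-$, $-E^+$ are restrictions of one $C^3$ diffeomorphism, we write $H\in\cU_\ell$.
\end{defi}

\paragraph{Renormalization.}
We say that $H$ is renormalizable with period $p\ge2$ if $\tau^{-1}:=H^p(0)>0$, the intervals $I_j=H^{j-1}([0,\tau^{-1}])$, $1\le j\le p$, are pairwise disjoint, $Z$ is in the interior of $I_p$, and $H(I_p)=I_1$. The order of these intervals is the {\em type} $\aleph$, and $\cR H(x)=\tau H^p(x/\tau)$. The period need not be the least possible. An infinitely renormalizable map has a sequence of types, its {\em combinatorics}.

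Every sequence of types occurs in both classes. For $\cF_\ell$ use the family $c+(2-c)\max(|x|-1,0)^\ell$ on $[-2,2]$, with $-2\le c\le0$. These maps are $C^1$ with zero derivative on the plateau. So the intermediate value argument of kneading theory \cite[III.1]{CE} applies, with the plateau in the role of the critical point.

The two classes differ already on the post-critical set. In $\cU_\ell$ the dynamics there is a homeomorphism. In $\cF_\ell$ this set contains both $x^-$ and $x^+$, which have the same image.

\paragraph{The main theorems.}
Distances and limits are taken in the supremum norm on $[0,1]$.

\begin{theo}\label{main}
For every type $\aleph$, of period $p$, there is $\ell_0$ with the following properties.
\begin{enumerate}
\item[(a)] For every integer $\ell\ge\ell_0$ there is $H^\flat_\ell\in\cF_\ell$ such that $\cR^nH\to H_\ell^\flat$ for all $H\in\cF_\ell$ with combinatorics $(\aleph,\aleph,\dots)$. It solves equation~(\ref{feig}).
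\item[(b)] For even $\ell$ let $H_\ell\in\cU_\ell$ be the classical solution of type $\aleph$. As $\ell\to\infty$, the maps $H^\flat_\ell$ and $H_\ell$ converge to the same map $H_\infty$, and their scaling factors converge to the same $\tau>1$. The map $H_\infty$ solves~(\ref{feig}) and vanishes at a single point $x_0$.
\item[(c)] Let $G(x)=H_\infty^{p-1}(x/\tau)$. The plateau $Z_\ell$ of $H_\ell^\flat$ satisfies
\[ \lim_{\ell\to\infty}\ \ell\,|Z_\ell|^2=\frac{12\log\tau}{|SG(x_0)|}. \]
The two branches of $H^\flat_\ell$ continue analytically into $Z_\ell$ up to a common point, at which both tend to infinity.
\end{enumerate}
\end{theo}

Part (c) is the counterpart of the bifurcation found for circle covers in \cite{LS12}. The common limit, however, does not depend on having a fixed point. Let $\Sigma_N$ be the space of two-sided sequences of types with periods at most $N$, and $s$ the shift.

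\begin{theo}\label{bounded}
For every $N$ there are $\ell_0$ and a continuous family $H_{\infty,\omega}$, $\omega\in\Sigma_N$, of unimodal maps with one flat critical point, such that $\cR H_{\infty,\omega}=H_{\infty,s\omega}$ and the following holds.
\begin{enumerate}
\item[(a)] If $\ell\ge\ell_0$ is an integer and $H,\hat H\in\cF_\ell$ have the same combinatorics, with periods at most $N$, then $\|\cR^nH-\cR^n\hat H\|\to0$.
\item[(b)] For every $\epsilon>0$ there is $\ell(\epsilon)$ such that for every real $\ell\ge\ell(\epsilon)$, every $\omega\in\Sigma_N$ and every $H\in\cU_\ell\cup\cF_\ell$ with combinatorics $(\omega_n)_{n\ge0}$,
\[ \limsup_{n\to\infty}\|\cR^nH-H_{\infty,s^n\omega}\|\le\epsilon . \]
\end{enumerate}
\end{theo}

Even within $\cU_\ell$, part (b) extends the convergence theorem of \cite{LS05} from periodic points to the whole horseshoe of bounded type. The conjecture of \cite{LS12} is worded for unspecified renormalization schemes, and we make no claim about schemes other than~(\ref{feig}).

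\paragraph{Plan of the proof.}
Section~\ref{sbounds} gives bounds which are uniform in the exponent and do not depend on the presence of a plateau. The main new step is Section~\ref{sflat}. In \cite{LS05,LS12} the flat point is understood through the Fatou coordinate of a parabolic germ. Without periodicity there is no such germ. Instead we play the Schwarzian derivative, which bounds the width of the bottom of the graph from above, against Ahlfors' distortion theorem, which bounds the slopes of its two sides from below. This closes the plateau and gives the geometry needed for a quasiconformal equivalence. The remaining sections follow the scheme of Sullivan's pull-back argument and McMullen's towers \cite{Su,McM}. Its use at infinite criticality, with presentation functions and the associated dynamics $G$, comes from \cite{LS05,LS12}.

\paragraph{Conventions.}
All periods are at most $N$. Constants $c,C>0$, and those implied by $\asymp$, depend only on $N$ unless we say otherwise. If $S\phi\ge0$, then $|\phi'|^{-1/2}$ is concave and $\phi$ does not increase the cross-ratio $|T||J|/(|L||R|)$, where $L,R$ are the components of $T\setminus J$.

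For an open interval $T$ let $\CC_T=(\CC\setminus\RR)\cup T$. Let $\cD(T)$ be the disk with diameter $T$, or the corresponding half-plane if $T$ is a half-line. A real map is {\em Epstein on $T$} if it extends univalently to $\CC_T$. By the Schwarz lemma it then sends $\cD(T')$ into $\cD(\phi(T'))$ for every $T'\subset T$.

\section{Bounds and limit maps}\label{sbounds}
Let $H\in\cU_\ell\cup\cF_\ell$ be infinitely renormalizable with periods $p_n$. Put
\[ q_n=p_0\cdots p_{n-1},\quad u_n=H^{q_n}(0),\quad \tau_n=u_n/u_{n+1},\quad \sigma_n=\log\tau_n . \]
From now on $H_n(x)=H^{q_n}(u_nx)/u_n$ denotes the $n$-th renormalization, also outside $[0,1]$. Its zero set in $[0,1]$ is $[x_n^-,x_n^+]$. Let $\gamma_n^\pm$ be its inverse branches with $\gamma^\pm_n(0)=x_n^\pm$, and let
\[ g_n^\pm(t)=\gamma_n^\pm(e^t). \]
In particular $g_n^-(0)=0$.

\subsection{Real bounds.}
The first lemma is a shortest interval argument. As in \cite{LvS}, the value of the constant will matter.

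\begin{lem}\label{space}
For all large $n$ there is $\beta_n>1$ such that, with $A_n=\frac32\beta_n$, both $\gamma_n^\pm$ are defined on $[0,A_n]$, and $\gamma_n^+(y)-y$ is positive on $[0,\beta_n)$ and negative on $(\beta_n,A_n]$. The intervals $K_j=H^{j-1}([0,u_n\beta_n))$, $1\le j\le q_n$, are pairwise disjoint.
\end{lem}
\begin{proof}
Write $q=q_n$, $I_j=H^{j-1}([0,u_n])$ and $c_j=H^{j-1}(0)$. For $k\le q$ let $T_k\supset I_1$ be the largest interval in whose interior $H^{k-1}$ is a diffeomorphism. An endpoint $v$ of $T_k$ is either an endpoint of $[a,b]$, or $H^i(v)=0$ for some $1\le i<k$. In the second case $H^i$ maps the interval between $v$ and $I_1$ onto the interval between $0$ and $I_{i+1}$, which contains $I_1$.

Take $k=q$. We see that the branch of $H^q$ which ends at $v$ covers either $[0,b]$, or
\begin{equation}\label{cover}
[0,c_j],\quad\mbox{where $2\le j\le q$ and $c_j$ is the right endpoint of $I_j$.}
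\end{equation}
Here $j=q-i+1$. The right endpoint of $T_q$ is less than $c_j$, since $H^{q-1}$ is not a diffeomorphism on $I_j$. So $\gamma=\gamma_n^+$ is defined on some $[0,A^+]$ with $\gamma(A^+)<A^+$, while $\gamma(0)>0$ and $\gamma(1)>1$. Since $S\gamma>0$, the set $\{\gamma'<1\}$ is an interval. Hence $\gamma(y)-y$ has exactly one zero $\beta_n$, and $\beta_n>1$. Points of $(1,\beta_n)$ move left under $H_n$ until they enter $[0,1]$. Thus each point of $K_j$ is absorbed by $I_j$ under $H^q$, and the $K_j$ are disjoint. They lie in $[0,1]$.

Let $K_r$ be the neighbor of $K_1$ and $K_k$ the shortest of the $K_j$. Say that we are in case A if $c_r$ is the right endpoint of $K_r$, and in case B otherwise. Consider a component of $T_k\setminus K_1$ with $H^i(v)=0$ at its outer end. Its image by $H^i$ is the interval between $0$ and $K_{i+1}$, so it contains $K_1$. The point $c_{i+1}$ is the left end of $K_{i+1}$ for the left component, and the right end for the right one. Therefore $i+1\ne r$, and the image contains $K_r$ too, for the left component in case A and for the right one in case B.

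A diffeomorphic image of some $K_j$ is again one of them. So $H^{k-1}(T_k)$ extends beyond $K_k$ by at least $2|K_k|$ on the side just specified, and by at least $|K_k|$ on the other. For a component ending at $a$ or $b$ this is clear when $n$ is large, as $|K_k|\le 1/q$.

Choose $T\supset K_1$ whose image extends by exactly these lengths. The image has cross-ratio $2$, so the right endpoint $v'$ of $T$ is at least $\frac32u_n\beta_n$. By the minimality of $|K_k|$, the right component of $T\setminus K_1$ cannot extend past one of the $K_j$ in case A, or past two of them in case B. In case B the index $j$ in~(\ref{cover}) differs from $r$. In both cases $c_j\ge v'$.
\end{proof}

Disjointness also gives $\beta_n\le\tau_{n-1}$. For fixed points in $\cU_\ell$, the scaling factor is bounded in \cite{LS05} by estimating logarithmic derivatives along the critical orbit. A plateau could make a single branch very steep, so we estimate suitable blocks of branches.

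\begin{prop}\label{real}
There are $\ell_0$ and $C$ such that for $\ell\ge\ell_0$, every $H$ as above and all large $n$,
\[ 1+C^{-1}\le\beta_n,\tau_n\le C,\qquad C^{-1}\le|(g_n^\pm)'(0)|\le C . \]
\end{prop}
\begin{proof}
Let $\Pi(\sigma)$ stand for any bound of the form $C(1+\sigma)^Ce^{C\sigma/\ell}$. Let $\phi$ be $\gamma_n^+$ or $\gamma_n^-\circ(\gamma_n^+)^j$, $j\ge0$. By Lemma~\ref{space}, $y\mapsto\phi(y^\ell)$ is defined on $(0,(3/2)^{1/\ell})$. Its Schwarzian is non-negative, and concavity gives:
\begin{equation}\label{koebe}
\mbox{$\frac{d}{dt}\phi(e^t)$ varies on $[-\sigma,0]$ by a factor of at most $\Pi(\sigma)$.}
\end{equation}

Put $\sigma=\sigma_n+\sigma_{n+1}$, $u=e^{-\sigma}$ and $q=p_np_{n+1}$. Let $x=u\gamma_{n+2}^\pm(1)$. Then $H_n^i(x)\in[u,1]$ for $1\le i\le q$, and $H_n^q(x)=u$. The itinerary of $x,\dots,H_n^{q-1}(x)$ starts with the letter $L$. Cut it into blocks $LR^j$. Since $H_n(0)=1$ is the largest value on $[0,1]$ and the right branch is increasing, {\em each block is also a beginning of the itinerary of $0$}. In particular $j<p_n$, and the inverse $\phi=\gamma_n^-\circ(\gamma_n^+)^j$ of the block $B=H_n^{j+1}$ vanishes at $B(0)\in[u,1]$. If the block starts at $y>0$, then (\ref{koebe}) bounds $y=\phi(B(y))-\phi(B(0))$ and yields
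\[ |B'(y)|\le\Pi(\sigma)\,B(y)/y . \]
If $y=0$, then $u$ follows the same block, and in the same way $|B'(0)|\le\Pi(\sigma)B(0)/u$. There are at most $N^2$ blocks, and either $x=0$ or $x\ge u$. Multiplying, we get $|(H_n^q)'(x)|\le\Pi(\sigma)$. Thus
\begin{equation}\label{Dn}
D_{n+2}\le\Pi(\sigma_n+\sigma_{n+1}),\qquad\mbox{where } D_n:=1+\max_\pm|(g_n^\pm)'(0)|^{-1}.
\end{equation}

Now let $I_1,\dots,I_{p_n}$ be the cycle of intervals of $H_n$. By~(\ref{koebe}), $|H_n'|\le D_n\Pi(\sigma_n)$ on $I_j$ for $j<p_n$. The last interval contains one of $g_n^\pm([-\sigma_n-1,-\sigma_n])$, whose length is at least $1/(D_n\Pi(\sigma_n))$. Since $|I_1|=e^{-\sigma_n}$, we have $e^{\sigma_n}\le(D_n\Pi(\sigma_n))^N$. With $M=\sigma_{n-2}+\sigma_{n-1}+\sigma_n$ and $\ell\ge\ell_0$, estimate~(\ref{Dn}) gives
\[ \sigma_n\le C+C\log(1+M)+CM/\ell\le C'+M/4 . \]
So $\sigma_n\le C''+(\sigma_{n-1}+\sigma_{n-2})/3$, and $\limsup\sigma_n\le3C''$. This bounds $\tau_n$, $D_n$ and $\beta_n$ from above.

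Since $g_n^\pm([-1,0])\subset[0,\beta_n]$, (\ref{koebe}) bounds $|(g_n^\pm)'(0)|$ from above. Then $H_n(1)\le H_n(1/\tau_n)\le1-c$, and so $\tau_{n-1}\ge\beta_n\ge g_n^+(0)\ge1+c$.
\end{proof}

\paragraph{The associated dynamics.}
After increasing $\ell_0$, (\ref{koebe}) shows that the $H_n$ are uniformly Lipschitz on $[0,1]$. The intervals $I_j$ of $H_n$ have lengths $\asymp1$. So do the gaps between them, because any two are carried in fewer than $N$ steps into $I_1$ and another $I_j$, and these are separated by $(1,\beta_{n+1})/\tau_n$. Put
\[ G_n(x)=H_n^{p_n-1}(x/\tau_n). \]
This is a diffeomorphism on $[0,\beta_{n+1}]$, and $H_n\circ G_n=H_{n+1}/\tau_n$. Hence for $t\le0$
\begin{equation}\label{abel}
G_n\circ g_{n+1}^{\pm}(t)=g_n^{\pm}(t-\sigma_n),
\end{equation}
with the signs on the right exchanged if $G_n$ is decreasing. The inequality $SH_n\le-\frac12(1-\ell^{-2})(H_n'/H_n)^2$ gives
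\begin{equation}\label{schw}
SG_n\le-c\quad\mbox{on }[0,\beta_{n+1}].
\end{equation}

\subsection{Limit maps.}
The next lemma adapts Sullivan's argument for the Epstein class, see \cite[Ch.~VI]{dMvS}. Put $e_n^\pm(y)=\gamma_n^\pm(y^\ell)$.

\begin{lem}\label{epstein}
Fix $\ell\ge\ell_0$ and $H$. Every sequence $n\to\infty$ has a subsequence along which $A_n\to A$ and $e_n^\pm\to e^\pm$. If $H\in\cU_\ell$, then $e^\pm$ are Epstein on $(-A^{1/\ell},A^{1/\ell})$ and $e^+(y)=e^-(-y)$. If $H\in\cF_\ell$, they are Epstein on $(-\infty,A^{1/\ell})$ and their real images are disjoint. In particular, the limit has a plateau.
\end{lem}
\begin{proof}
Constants here may depend on $H$ and $\ell$. Up to linear maps, $e_n^\pm$ is one of $(E^\pm)^{-1}$ followed by the inverse of $H^{q_n-1}$. In $\cU_\ell$ this defines it for negative $y$ too. In $\cF_\ell$, extend $E^\pm$ a little into the plateau, keeping $SE^\pm\le0$. As $u_n\to0$, the maps $e_n^\pm$ are then eventually defined on any given $[-L,A_n^{1/\ell}]$ and have disjoint images. In both cases their Schwarzian is non-negative, so by Proposition~\ref{real} they have strictly monotone limits.

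Remove from each $H^{j-1}([0,u_n])$ the preimage of $Z$ under $H^{q_n-j}$, and call the two remaining intervals its halves. They are images of $[0,x_n^-)$ and $(x_n^+,1]$ with bounded distortion. Each of these two intervals contains a preimage under $H_n$ of the gap $(1,\beta_{n+2})u_{n+2}/u_n$, and this preimage has definite length. So the total length of the halves tends to $0$.

Fix a compact interval $Y$ in the domain of $e^\pm$. On $Y$ the map $e_n^\pm$ is a composition of linear maps, $\ell$-th roots and maps $(E^\pm)^{-1}$. All initial parts of this composition have bounded distortion, hence so do all final parts. The intervals $Y_j$ on which the $(E^\pm)^{-1}$ act are therefore comparable to distinct halves, and $\sum|Y_j|\to0$. Replace these maps one after another by the affine maps with the same images. The total change is $O(\sum|Y_j|)$, and the result is Epstein in the interior of $Y$. This property passes to non-constant limits.
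\end{proof}

\begin{defi}
Let $\ell_0\le\ell<\infty$. Consider the limits of the two-sided sequences $(H_{k+n})_{n\in\ZZ}$ along subsequences $k\to\infty$, for all $H\in\cU_\ell$. The closure of this set is denoted by $\cT_\ell$. The class $\cF_\ell$ gives $\cT_\ell^\flat$ in the same way. Finally, $\cT_\infty$ is the set of limits of elements of $\cT_\ell\cup\cT_\ell^\flat$ as $\ell\to\infty$ through real values. Elements of all these spaces are called towers.
\end{defi}

Convergence means convergence of the types, of $\tau_n$ and $\beta_n$, and locally uniform convergence of $g_n^\pm$. In a limit we put $x_n^\pm=g_n^\pm(-\infty)$ and let $H_n=0$ between these points. Then the maps $H_n$ converge uniformly on $[0,1]$.

In a tower of exponent $\ell$, the map $g_n^\pm(w)=e_n^\pm(e^{w/\ell})$ is univalent on $\{|\Im w|<\pi\ell\}\setminus[\log A_n,\infty)$. So all the spaces are compact and shift-invariant, and any sequence of towers with $\ell\to\infty$ accumulates in $\cT_\infty$. In $\cT_\infty$ the maps $g_n^\pm$ are Epstein on $(-\infty,\log A_n)$.

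In every tower $H_{n+1}=\cR H_n$, the branches $\gamma_n^\pm$ are Epstein on $(0,A_n)$, and the preceding bounds hold for all $n\in\ZZ$. The inequalities for $\gamma_n^+(y)-y$ remain strict for $y<A_n$, since $S\gamma_n^+>0$. The maps $G_n$ belong to a compact family of maps univalent near $[0,1]$.

Theorems~\ref{main} and~\ref{bounded} will be derived from the following statement.

\begin{theo}\label{rigid}
Let $\cT$ be $\cT_\infty$, or $\cT_\ell^\flat$ with an integer $\ell\ge\ell_0$, or $\cT_\ell$ with an even $\ell\ge\ell_0$. Two towers in $\cT$ with the same combinatorics are equal.
\end{theo}

The last case is classical and needs no separate argument. Until Section~\ref{sfinal} all towers belong to one such space $\cT$, and constants may also depend on its exponent.

\subsection{Complex bounds.}
Put $R_n=1.01\beta_n$ and $V_n=D(0,R_n)$. Define
\[ U_n^\pm=e_n^\pm(D(0,R_n^{1/\ell}))\ \mbox{ if }\ell<\infty,\qquad U_n^\pm=g_n^\pm(\{\Re w<\log R_n\})\ \mbox{ if }\ell=\infty, \]
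and $U_n=U_n^-\cup U_n^+$. Each $U_n^\pm$ lies in the disk based on its real trace. So the two domains are disjoint, except in $\cT_\ell$, where they coincide. The branches of $H_n$ extend to coverings $U_n^\pm\setminus\{x_n^\pm\}\to V_n\setminus\{0\}$. As a complex map, $H_n$ always means this extension.

\begin{lem}\label{complex}
We have $\overline U_n\subset V_n$. There is $m_0$ such that for $m\le n-m_0$ the map $H_n:U_n\to V_n$ is, after rescaling, a restriction of an iterate of $H_m:U_m\to V_m$. If $\ell=\infty$, the domains $\Omega_n^\pm=g_n^\pm(\CC\setminus[\log A_n,\infty))$ are disjoint.
\end{lem}
\begin{proof}
Omit the index $n$. We know that $\gamma^+(R)<R$. The cross-ratio inequality for $e^-$ and the points $0,1,R^{1/\ell},A^{1/\ell}$ gives
\[ |\gamma^-(R)|\le x^-\,\frac{R^{1/\ell}-1}{1-(R/A)^{1/\ell}} . \]
Here $x^-<1$. As $\ell\to\infty$, the fraction tends uniformly to $\log R/\log(1.5/1.01)$, which is less than $0.94R$ because $\log R\le R/e$. The first claim follows for large $\ell_0$, and for $\ell=\infty$.

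Choose $m_0$ so that $A':=A_ne^{-S}\le1$, where $S=\sigma_m+\dots+\sigma_{n-1}$. Let $T=(\gamma_m^-(A'),\gamma_m^+(A'))$. By Lemma~\ref{space} we have, up to an exchange of signs,
\[ g_n^\pm(w)=e^{S}\,\Gamma\circ g_m^\pm(w-S)\qquad\mbox{for real } w<\log A_n, \]
where $\Gamma$ is one inverse branch on $T$ of an iterate of $H_m$. Each factor $\gamma_m^\pm$ of $\Gamma$ acts on a subinterval of $(0,\beta_m)$. Indeed, these intervals consist of values of the dynamics, and $\gamma_m^\pm\le\beta_m$ on $[0,\beta_m]$. So $\Gamma$ is univalent on $\CC_T$, and its successive factors keep $V_m\cap\CC_T$ inside $U_m$. Analytic continuation gives the second claim.

For the third, take $m$ so negative that two given points $w,w'$ have real parts less than $S$. Then $g_m^+(w-S)\in U_m^+$ and $g_m^-(w'-S)\in U_m^-$ are distinct, and so are their images by $\Gamma$.
\end{proof}

\section{Geometry of the flat critical point}\label{sflat}
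In this section $\ell=\infty$. For $k\ge0$ define
\[ v_n^\pm(k)=|(g_n^\pm)'(-k)|,\quad d_n^\pm(k)=|g_n^\pm(-k)-x_n^\pm|,\quad d_n(k)=g_n^+(-k)-g_n^-(-k). \]
Thus $d_n(k)$ is the width of the graph of $H_n$ at height $e^{-k}$.

\begin{prop}\label{flat}
In every tower from $\cT_\infty$ we have $x_n^-=x_n^+=:x_n$, and for $k\ge k'\ge1$
\[ d_n^\pm(k)\asymp k\,v_n^\pm(k)\asymp d_n(k),\qquad d_n(k)\ge c\,(k'/k)^{1/2}\,d_n(k'). \]
In particular $H_n(x)\le C\exp(-c|x-x_n|^{-2})$ on $[0,1]$.
\end{prop}

The functions $\pm g_n^\pm$ preserve the upper half-plane and have finite limits at $-\infty$. So there are positive measures $\nu_n^\pm$ on $[\log A_n,\infty)$ with
\begin{equation}\label{stiel}
\pm\big(g_n^\pm(w)-x_n^\pm\big)=\int\frac{d\nu_n^\pm(t)}{t-w}.
\end{equation}
Hence $v_n^\pm(k)$ decreases, $k^2v_n^\pm(k)$ increases and $kv_n^\pm(k)\le d_n^\pm(k)$. Also $v_n^\pm(1)\asymp1$. We will study the M\"obius invariant quantity
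\[ \chi_n(k)=\frac{v_n^+(k)\,v_n^-(k)}{d_n(k)^2},\qquad ck^{-4}\le\chi_n(k)\le k^{-2}\quad(k\ge1). \]

\paragraph{Two petals share the full angle.}
We use Ahlfors' distortion theorem \cite[Ch.~4]{Ah} in the way it is used in the proof of the Denjoy--Carleman--Ahlfors theorem.

\begin{fact}\label{ahl}
Let $\phi$ map a domain $\Omega\not\ni x$ conformally onto a horizontal strip of width $2\pi$. For $r_1\le r\le r_2$ let $\Theta_r\subset\{|z-x|=r\}$ be successive cross-cuts of $\Omega$ which separate the ends of the strip, with angular measure $\theta(r)$. For $z_i\in\Theta_{r_i}$ and an absolute constant $C$,
\[ |\Re\phi(z_1)-\Re\phi(z_2)|\ge2\pi\int_{r_1}^{r_2}\frac{dr}{r\theta(r)}-C . \]
\end{fact}

Apply this to $\Omega_n^\pm$, with $x=x_n^+$ and $\phi(g_n^\pm(w))=\log(\log A_n-w)$. For $\Theta_r$ take the arc through the real trace of $\Omega_n^\pm$. It is symmetric and crosses the trace once, so it separates the ends. The domains are disjoint, so $\theta^++\theta^-\le2\pi$ and $1/\theta^++1/\theta^-\ge2/\pi$. Adding the two estimates we obtain, for $r_1<r_2$ and $k_i^\pm\ge1$,
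\begin{equation}\label{dca}
|g_n^\pm(-k_i^\pm)-x_n^+|=r_i\quad(i=1,2)\quad\Longrightarrow\quad \frac{k_1^+k_1^-}{k_2^+k_2^-}\ge c\Big(\frac{r_2}{r_1}\Big)^4 .
\end{equation}

\begin{lem}\label{narrow}
For each $M$ there is $c(M)>0$ such that $k\ge1$ and $k\,d_n(k)^2\le M$ imply $k^2\chi_n(k)\ge c(M)$.
\end{lem}
\begin{proof}
This is clear for bounded $k$, so assume that $D=\sqrt{M/k}$ is small. Apply~(\ref{dca}) with $r_1=2D$ and $r_2=\min_\pm d_n^\pm(1)\asymp1$. We get $k_1^+k_1^-\ge ck^2/M^2$. Since $d_n(k)\le D$, both $k_1^\pm$ are less than $k$, and so both are at least $ck/M^2$. The integral of $v_n^\pm$ over $[k_1^\pm,k]$ is at least $D$, whence $v_n^\pm(k_1^\pm)\ge D/k$. Therefore $v_n^\pm(k)\ge(k_1^\pm/k)^2D/k\ge cM^{-4}d_n(k)/k$.
\end{proof}

\paragraph{Proof of Proposition~\ref{flat}.}
By~(\ref{schw}) the function $|G_n'|^{-1/2}$ is uniformly convex. Comparing it with its chord, we get for $x,y\in[0,\beta_{n+1}]$
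\[ \frac{G_n'(x)G_n'(y)(x-y)^2}{(G_n(x)-G_n(y))^2}\le e^{-c(x-y)^2}. \]
Together with~(\ref{abel}) this means that
\begin{equation}\label{mono}
\chi_n(k+\sigma_n)\le\chi_{n+1}(k)\,e^{-c\,d_{n+1}(k)^2}.
\end{equation}
Fix $k\ge1$ and put $X=\inf_{n\in\ZZ}\chi_n(k)>0$. Choose $n$ with $\chi_n(k)\le2X$. Let $m=\lceil k\rceil$ and $k_i=k+\sigma_{n-1}+\dots+\sigma_{n-i}$ for $0\le i\le m$, so that $k\le k_i\le Ck$. By~(\ref{mono}) the numbers $\chi_{n-i}(k_i)$ decrease with $i$. The first is at most $2X$. The last is at least $(k/k_m)^4\chi_{n-m}(k)\ge cX$. So~(\ref{mono}) gives
\[ \sum_{i<m}d_{n-i}(k_i)^2\le C . \]
For some $i$, then, $k_i\,d_{n-i}(k_i)^2\le M$ with $M$ depending only on $N$. Lemma~\ref{narrow} yields $2X\ge\chi_{n-i}(k_i)\ge ck^{-2}$.

Thus $kv_n^+\cdot kv_n^-\ge c\,d_n^2$ for all $n$ and $k\ge1$. Since $kv_n^\pm\le d_n^\pm\le d_n$, these five quantities are comparable. As $d_n^\pm(k)\to0$, also $d_n(k)\to0$, that is, $x_n^-=x_n^+$. The last inequality of the proposition is~(\ref{dca}) with $r_1=d_n(k)$ and $r_2=\min_\pm d_n^\pm(k')$, and it is trivial if $r_1\ge r_2$. \qed

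\paragraph{The boundary of the petals.}
Parametrize the upper boundary of $U_n^\pm$ by $z^\pm(y)=g_n^\pm(\log R_n+iy)$, $y\ge0$. Put $\xi^\pm(y)=|\Re z^\pm(y)-x_n|$.

\begin{lem}\label{graph}
The functions $\xi^\pm$ are strictly decreasing. There is $y_0$ such that for $y\ge y_0$
\[ \xi^\pm(y)\asymp d_n(y),\qquad |(\xi^\pm)'(y)|\asymp|(z^\pm)'(y)|\asymp d_n(y)/y . \]
\end{lem}
\begin{proof}
Omit the indices, and put $t'=t-\log R\ge c$. By~(\ref{stiel}),
\[ \xi(y)=\int\frac{t'\,d\nu}{t'^2+y^2},\qquad -\xi'(y)=\int\frac{2t'y\,d\nu}{(t'^2+y^2)^2},\qquad |z'(y)|\le\int\frac{d\nu}{t'^2+y^2}. \]
This gives monotonicity and the upper bounds. The lower bounds follow once we find $L$ with $\nu([y/L,Ly])\ge c\,y\,d(y)$. We know that $\int(t+y)^{-2}d\nu\ge c\,d(y)/y$. The part $t>Ly$ contributes at most $d(y)/(Ly)$ to this integral. For $y\ge L$, Proposition~\ref{flat} gives
\[ \nu([0,y/L])\le2(y/L)\,d(y/L)\le CL^{-1/2}y\,d(y), \]
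so the part $t<y/L$ contributes at most $CL^{-1/2}d(y)/y$. It remains to take $L$ large.
\end{proof}

\section{Quasiconformal equivalence}\label{sqc}
We return to any of the spaces $\cT$ of Theorem~\ref{rigid}. Let $P_n\subset[0,1]$ be the closure of the orbit of $0$ under $H_n$.

\subsection{Presentation of the post-critical set.}
For $m\ge n$ and $1\le j<p_m$ consider
\[ \psi(x)=G_n\circ\dots\circ G_{m-1}\circ H_m^{j-1}(x/\tau_m). \]
We say that $\psi$ goes from level $m+1$ to level $n$, and call $\psi([0,1])$ a {\em piece} of level $n$. The set $P_n$ is the disjoint union of $\{x_n^-,x_n^+\}$ and all the sets $\psi(P_{m+1})$. By~(\ref{abel}), for one of the signs,
\begin{equation}\label{piece}
\psi=g_n^\pm\circ(\lambda-S),\qquad \lambda(x)=\log H_m^j(x/\tau_m),\quad S=\sigma_n+\dots+\sigma_{m-1}.
\end{equation}
The intervals $\lambda([0,1])-S$, and the gaps between consecutive ones, have lengths $\asymp1$. So the distance from a piece to the other pieces and to $x_n^\pm$ is at least a fixed multiple of its length.

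A {\em cylinder map} is a composition $\Psi=\psi_1\circ\dots\circ\psi_r$, $r\ge0$, with matching levels. The interval $\Psi([0,1])$ is a {\em cylinder}. Let $\Delta$ and $\Delta'$ be the complex $\delta$- and $2\delta$-neighborhoods of $[0,1]$.

\begin{lem}\label{cyl}
For a fixed small $\delta$ all cylinder maps are univalent on $\Delta'$, with bounded distortion. Their images shrink exponentially in $r$.
\end{lem}
\begin{proof}
Let $m,j$ belong to the innermost factor $\psi_r$, and let $n$ be the final level. Then $\Psi(x)=\Theta(H_m^j(x/\tau_m))$, where $\Theta$ is a linear map followed by branches $\gamma_n^\pm$. These branches pull $(0,\beta_m)$ back along the disjoint intervals of Lemma~\ref{space}, so $\Theta$ is univalent on $\CC_{(0,\beta_m)}$. The maps $H_m^j(x/\tau_m)$ form a compact family, are univalent near $[0,1]$, and send it into $[1/\tau_m,1]$. Since $\beta_m\ge1+c$, the first claim follows. Pieces have length at most $1-c$, and bounded distortion gives the second.
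\end{proof}

The sets $P_n$ are uniformly perfect. Indeed, the endpoints of $G_n\circ\dots\circ G_{m-1}([0,1])$ belong to $P_n$ and have the form $g_n^\pm(-S+O(1))$, one for each sign. So $(g_n^\pm)^{-1}(P_n)$ has bounded gaps in $(-\infty,0]$, while $(g_n^\pm)'$ changes by a bounded factor on unit intervals. This provides points of $P_n$ at all scales around $x_n^\pm$, and at all scales between $|J|$ and $1$ around a piece $J$. Cylinder maps transfer this to the smaller scales.

\subsection{The pre-conjugacy.}
Take two towers in $\cT$ with the same combinatorics, and mark the objects of the second by a hat. Matching the cylinders defines an increasing conjugacy $h:P_n\to\hat P_n$. We use two extension theorems. In both, the resulting constants depend only on the data.

\begin{fact}[\cite{Ve}]\label{vellis}
An increasing quasisymmetric map of a uniformly perfect subset of $\RR$ into $\RR$ extends to a quasisymmetric homeomorphism of $\RR$.
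\end{fact}
\begin{fact}[see \cite{Ah2}]\label{qcirc}
An orientation-preserving quasisymmetric map between two quasicircles extends quasiconformally to the domains they bound.
\end{fact}

We also use an elementary criterion. Let $\phi$ be an increasing, locally absolutely continuous map near a point $x_*$, with
\begin{equation}\label{crit}
\phi'(x)\asymp\frac{\phi(x)-\phi(x_*)}{x-x_*},\qquad \phi(x_*+t)-\phi(x_*)\asymp\phi(x_*)-\phi(x_*-t).
\end{equation}
Then $\phi$ is quasisymmetric.

\begin{lem}\label{qs}
The maps $h:P_n\to\hat P_n$ are uniformly quasisymmetric.
\end{lem}
\begin{proof}
First we find a uniformly quasisymmetric homeomorphism $\phi_n$ of $[0,1]$ which matches the pieces. Let $\Lambda$ be the piecewise linear bi-Lipschitz map of $(-\infty,0]$ which matches the intervals $\lambda([0,1])-S$. Put $\phi_n=\hat g_n^\pm\circ\Lambda\circ(g_n^\pm)^{-1}$ on the two sides. For $\ell=\infty$, conditions~(\ref{crit}) at $x_n$ follow from Proposition~\ref{flat}. For finite $\ell$ they follow from $|g_n^\pm(t)-x_n^\pm|\asymp|(g_n^\pm)'(t)|\asymp e^{t/\ell}$. A plateau has length $\asymp1$ by compactness, and we continue $\phi_n$ into it by reflection near its ends and linearly in between.

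Call two bounded positive quantities $\alpha,\hat\alpha$ {\em commensurable} if $\hat\alpha\le C\alpha^c$ and $\alpha\le C\hat\alpha^c$. Count $x_n^\pm$ as degenerate pieces. The distance between points of different pieces changes by a bounded factor when they are moved inside their pieces. So for such distances $h$ may be replaced by $\phi_n$.

Take distinct $x,y,z\in P_n$. Let $\Psi_y$ give the deepest cylinder which contains $x,y$, and $\Psi_z$ the deepest which contains $x,z$. If $\Psi_y=\Psi_z$, the ratio $|x-y|/|x-z|$ is controlled by Lemma~\ref{cyl} and the quasisymmetry of the maps $\phi$. Otherwise we may assume that $\Psi_y$ is the deeper one. Put $x'=\Psi_z^{-1}(x)$, $z'=\Psi_z^{-1}(z)$, and let $J$ be the piece containing $x'$. Then
\[ \frac{|x-y|}{|x-z|}\asymp\frac{|J|}{|x'-z'|}\cdot\frac{|\Psi_y([0,1])|}{|\Psi_z(J)|}\cdot|\Psi_y^{-1}(x)-\Psi_y^{-1}(y)| . \]
The first and last factors are bounded and commensurable with their counterparts, because quasisymmetric maps of an interval distort ratios by powers. The logarithm of the middle factor is comparable to $\sum\log|J_i|$, summed over the pieces that lead from $\Psi_z(J)$ to $\Psi_y([0,1])$. Each term is comparable to $\log|\hat J_i|$. So the whole ratio is commensurable with its counterpart, which controls both it and its inverse.
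\end{proof}

\begin{prop}\label{pre}
There is $K$ such that for each $n$ one can find a $K$-quasiconformal homeomorphism $\Phi_0$ of $\CC$, symmetric about $\RR$, which is equal to $h$ on $P_n$, maps $V_n,U_n^\pm$ onto $\hat V_n,\hat U_n^\pm$, and conjugates $H_n$ to $\hat H_n$ on $\partial U_n$.
\end{prop}
\begin{proof}
Recall that $R_n,\hat R_n\ge1+c$. Lemma~\ref{qs} and the two Facts give a symmetric, uniformly quasiconformal map $V_n\to\hat V_n$ which equals $h$ on $P_n$ and is linear on $\partial V_n$. Define $\Phi_0$ on $U_n^\pm$ as its symmetric lifting through $H_n,\hat H_n$. The lifting equals $h$ on $P_n$, since $h$ is a conjugacy. Outside $V_n$ let $\Phi_0$ be linear.

It remains to interpolate on $V_n\setminus\overline U_n$. For finite $\ell$ these domains and their boundary maps form a compact family with analytic data, so this is immediate. For $\ell=\infty$ consider the upper half of $V_n\setminus\overline U_n$, which is a Jordan domain. Away from $x_n$ its boundary consists of analytic arcs from a compact family, meeting at right angles, and the boundary map is bi-Lipschitz. Near $x_n$, Lemma~\ref{graph} shows that the boundary is a Lipschitz graph over $\RR$. There the boundary map projects to $x_n\pm\xi^\pm(y)\mapsto\hat x_n\pm\hat\xi^\pm(y)$, which satisfies~(\ref{crit}). Apply Fact~\ref{qcirc} and reflect.
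\end{proof}

\section{Dynamics in towers}\label{stow}
\subsection{Hyperbolic metric.}
Put all levels in one plane: let $u_0=1$, $u_{n+1}=u_n/\tau_n$ for $n\in\ZZ$, and
\[ F_n(z)=u_nH_n(z/u_n)\ \mbox{ on }u_nU_n,\qquad P=\bigcup_nu_nP_n . \]
The set $P$ is closed and $P\cap[0,u_n\beta_n)=u_nP_n$. An {\em iterate} is a finite composition of the maps $F_n$. By Lemma~\ref{complex} it is a restriction of some $F_m^i$ for every sufficiently negative $m$. In particular, iterates map $P$ into $P$.

Let $W_m=u_mV_m\setminus P$. Then $F_m^i:F_m^{-i}(W_m)\to W_m$ is a covering, and its domain lies in $W_m$. Letting $m\to-\infty$, we obtain two consequences. Inverse branches of an iterate continue along all paths in $\CC\setminus P$. Also, no iterate contracts the hyperbolic metric $\rho$ of $\CC\setminus P$.

The Schwarz lemma gives more when the domain omits a nearby point. Suppose that $F_n(z)\notin P$, and that $z$ is within $\rho$-distance $L$ of a point $y\notin P$ with $F_n(y)\in P$. Then $F_n$ expands $\rho$ at $z$ by a factor $1+c(L)$, with $c(L)>0$.

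\begin{defi}
Fix a small $\eta>0$. A point $z$ is {\em exposed} if $z=u_ng_n^\pm(w)$ for some $n$ and some $w$ with $\Re w\le\frac12\log R_n$, and $u_ng_n^\pm(D(w,\eta))$ does not meet $P$.
\end{defi}

Here, for finite $\ell$, we use $g_n^\pm(w)=e_n^\pm(e^{w/\ell})$ on the whole half-plane $\Re w<\log R_n$. Given $c$, every point with $\dist(z,P)\ge c|z|>0$ is exposed if $\eta$ is small enough. To see this, choose $n$ so that $|z|/u_n$ is small but bounded below, and use $g_n^-$ near $w=0$.

Let $z$ be exposed. The preimage of $P$ under $u_ng_n^\pm$ lies on the lines $\Im w\in\pi\ell\ZZ$, or on $\RR$ when $\ell=\infty$. Move vertically from $w$, away from these lines, to a line $\Im w\in2\pi\ZZ$ which is not one of them. Then move horizontally to a point whose exponential is in $P_n$. This gives:
\begin{quote}
$(*)$ a path of bounded length from $w$, at distance at least $\eta$ from the preimage of $P$, whose end corresponds to a point $y\notin P$ with $F_n(y)\in P$.
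\end{quote}
Its image has bounded $\rho$-length. So $F_n$ expands by a definite factor at $z$, unless $F_n(z)\in P$.

\subsection{Uniform expansion.}
\begin{lem}\label{expose}
If $\eta$ is small enough, every $z\notin P$ is mapped to an exposed point by some iterate.
\end{lem}
\begin{proof}
We may assume that $\beta_n>1+3\delta$ and that all $G_n$ are univalent on $\Delta'$. Choose $n'$ with $z\in u_{n'}\Delta$. By Lemma~\ref{cyl} there is a cylinder map $\Psi$ into level $n'$, with the largest possible number of factors, such that $z=u_{n'}\Psi(\zeta)$ for some $\zeta\in\Delta$. Let $n$ be the level where $\Psi$ starts. Then $\zeta\notin P_n$, and $\zeta\notin\psi(\Delta)$ for all pieces of level $n$.

Put $\zeta_0=\zeta$ and $\zeta_j=G_{n-j}(\zeta_{j-1})$. Both $z$ and $u_{n-1}\zeta_1$ are on the orbit of $u_n\zeta$. The second is reached after $p_{n-1}-1$ steps of $F_{n-1}$. The first is reached earlier, since the innermost factor of $\Psi$, if there is one, has $j<p_{n-1}$. So $u_{n-1}\zeta_1$ is an image of $z$ by an iterate. There are three cases.

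{\em Case 1: $|\zeta-x_n^\pm|\ge\epsilon$ for both signs.} Here $\epsilon$ is a small constant. The sets $\psi(\Delta)$ cover a definite neighborhood of the part of $P_n$ at distance at least $\epsilon/2$ from $x_n^\pm$. So $\zeta$ is at a definite distance from $P_n$. Then $\zeta_1$ is at a definite distance from $P/u_{n-1}$, and $u_{n-1}\zeta_1$ is exposed.

{\em Case 2: $\zeta=g_n^\pm(w)$ with $\Re w\le0$.} By~(\ref{piece}), the point $w$ is at a definite distance from the preimage of $P_n$. By~(\ref{abel}), $u_{n-1}\zeta_1$ is exposed.

For finite $\ell$ and small $\epsilon$ nothing else can happen.

{\em Case 3: $\ell=\infty$, $|\zeta-x_n|<\epsilon$, and $\zeta$ is not as in Case 2.} Call such a point trapped at level $n$. By Koebe's theorem and Proposition~\ref{flat}, $g_n^\pm(D(-k,k))$ contains a disk of radius $c\,d_n(k)$ about $g_n^\pm(-k)$. So trapped points satisfy $|\Im\zeta|\ge\theta|\zeta-x_n|$, with $\theta>0$ independent of $\epsilon$.

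Suppose that $\zeta_j$ is the first point of the sequence which is not trapped at its level $n-j$. For small $\epsilon$ it still satisfies the last inequality with $\theta/2$. So either $|\Im\zeta_j|\ge\theta\epsilon/2$, or $\zeta_j=g_{n-j}^\pm(w)$ with $\Re w\le0$ and, by Koebe's theorem, $|\Im w|\ge c$. In both cases $u_{n-j}\zeta_j$ is exposed.

It remains to show that the points cannot all be trapped. Suppose they are, and put $r_j=|\zeta_j-x_{n-j}|$. For a large $k$ let $J_0=[g_n^-(-k),g_n^+(-k)]$ and $J_j=G_{n-j}(J_{j-1})$. Write $J_j=[a_j,b_j]$. By~(\ref{abel}) and Proposition~\ref{flat}, $|J_j|\ge c(k+j)^{-1/2}$. Consider
\[ \varpi_j=\frac{|\Im\zeta_j|\,|J_j|}{|\zeta_j-a_j|\,|\zeta_j-b_j|}, \]
which is comparable to $|J_j|/r_j$ as long as $r_j\ge5|J_j|$. For $G=G_{n-j-1}$ and points $x,y$ within $O(r_j)$ of $x_{n-j}$,
\begin{equation}\label{liou}
\Big(\frac{G(x)-G(y)}{x-y}\Big)^2=G'(x)G'(y)\Big(1-\frac{SG(x_{n-j})}{6}(x-y)^2+O(r_j^3)\Big).
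\end{equation}
Substituting the four pairs of points which occur in $\varpi_j$, we get
\[ \frac{\varpi_{j+1}}{\varpi_j}=1+\frac{SG(x_{n-j})}6\Big(\Big|\zeta_j-\frac{a_j+b_j}2\Big|^2-\frac{|J_j|^2}4\Big)+O(r_j^3)\le e^{-cr_j^2}, \]
provided that $r_j\ge5|J_j|$ and $\epsilon$ is small. The ratio $|J_j|/r_j$ at most doubles in one step, and $\varpi_0$ is as small as we wish. By induction, $r_j\ge10|J_j|$ for all $j$.

Put $T_j=\sum_{i<j}r_i^2$. We have shown that $r_j\ge c'|J_j|e^{cT_j}$. Hence
\[ \frac{c''}{k+j}\,e^{2cT_j}\le T_{j+1}-T_j\le\epsilon^2 . \]
It follows that $e^{-2cT_j}-e^{-2cT_{j+1}}\ge c'''/(k+j)$. The left sides have sum at most $1$ and the right sides have infinite sum, a contradiction.
\end{proof}

Let $Q$ be the set of points mapped into $P$ by some iterate. It has zero area, since $P\subset\RR$.

\begin{prop}\label{expand}
The set $Q$ is dense in $\CC$. For every $z\notin Q$ there are univalent maps $\omega_k:D(0,\eta)\to\CC$, with $\omega_k(0)=z$ and $\omega_k'(0)\to0$, iterates $f_k$ and numbers $a_k\ne0$ such that
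\[ f_k\circ\omega_k(w)=a_ke^w . \]
\end{prop}
\begin{proof}
Let $z\notin Q$. Map it to an exposed point, apply the corresponding $F_n$, and repeat. This gives iterates $\phi_k$ whose $\rho$-expansion at $z$ tends to $\infty$ and for which $\phi_k(z)=u_ng_n^\pm(w_k)$ is exposed, with $n=n(k)$. Put
\[ \omega_k(w)=\phi_k^{-1}\big(u_ng_n^\pm(w_k+w)\big),\qquad f_k=F_n\circ\phi_k . \]
By the Schwarz lemma $\omega_k'(0)\to0$. The map $\omega_k$ continues along the path $(*)$, and is univalent on each disk of radius $\eta$ centered on it. By Koebe's theorem the image of the path shrinks to $z$. Its endpoint is in $Q$.
\end{proof}

\section{Rigidity of towers}
\subsection{Invariant line-fields.}
\begin{prop}\label{line}
A bounded Beltrami coefficient $\mu$ which is invariant under all $F_n$ vanishes almost everywhere.
\end{prop}
\begin{proof}
Otherwise take a Lebesgue point $z\notin Q$ with $\mu(z)\ne0$, and apply Proposition~\ref{expand}. Choose $m_k$ with $|a_k|\asymp u_{m_k}$. The coefficient $\mu(u_{m_k}\,\cdot\,)$ is invariant for the tower shifted by $m_k$. Along a subsequence these towers converge in $\cT$, and the coefficients converge weakly to an invariant coefficient $\mu_\infty$ of the limit tower.

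Call a point regular if in its neighborhood $\mu_\infty=\mu(z)\overline\phi/\phi$, with $\phi$ holomorphic and non-vanishing. The pull-backs of $\mu$ by $\omega_k$ and by $a_ke^w$ are equal. The maps $(\omega_k-z)/|\omega_k'(0)|$ have a univalent limit, and $z$ is a Lebesgue point. So any limit of $a_k/u_{m_k}$ is regular.

From now on work in the limit tower. The regular set is open, and is preserved in both directions by locally univalent iterates. By Proposition~\ref{expand} it meets $Q$. All critical points of the maps $F_m$ are in $P$, so following an orbit to its first entry into $P$ we find a regular point of $P$. Then some point $F_m^i(0)$ is regular, and hence so is $0$. Consequently $x=u_nx_n^-$ is regular for large $n$.

Let $\phi_0$ and $\phi_1$ represent $\mu_\infty$ near $0$ and near $x$. By invariance, the holomorphic function $(\phi_0\circ F_n)F_n'/\phi_1$ is real, hence a non-zero constant, near an interval $(x-\epsilon,x)$. This is impossible, because $F_n'$ tends to $0$ at $x$ along that interval.
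\end{proof}

\subsection{Conjugacy between towers.}
\paragraph{Proof of Theorem~\ref{rigid}.}
Fix $n$ and start with $\Phi_0$ from Proposition~\ref{pre}. Let $\Phi_{k+1}$ be equal to $\Phi_0$ outside $U_n$, and to the symmetric lifting of $\Phi_k$ on $U_n^\pm$. These maps are $K$-quasiconformal and equal to $h$ on $P_n$. In the coordinate $w$ the liftings preserve each line $\Im w\in\pi\ZZ$ and each strip between two such lines. So if $\Phi_k$ and $\Phi_{k-1}$ agree at $H_n(z)$, then $\Phi_{k+1}$ and $\Phi_k$ agree at $z$. The sequence therefore stabilizes at every point whose orbit leaves $U_n$ or meets $P_n$.

Such points are dense. Indeed, suppose that no point of a disk ever leaves $U_n$. By Proposition~\ref{expand} the disk contains a point of $Q/u_n$, and by Lemma~\ref{complex} a high iterate of $H_n$ takes this point into $P/u_n$. The image is an interior point of the non-escaping set. Real points greater than $\beta_n$ escape, so the image is less than $\beta_n$ and belongs to $P_n$.

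Hence the $\Phi_k$ converge to a $K$-quasiconformal conjugacy between $H_n$ and $\hat H_n$. Rescale it to a conjugacy between $F_n$ and $\hat F_n$. For $n\le0$ the rescaled map fixes $0$ and $1$. Let $\Phi$ be a limit of these maps as $n\to-\infty$. It conjugates the two towers on $P$. By Lemma~\ref{complex} all maps $\Phi\circ F_m\circ\Phi^{-1}$ are holomorphic, so the Beltrami coefficient of $\Phi$ is invariant. By Proposition~\ref{line}, $\Phi$ is conformal, and thus the identity. So $u_m=\hat u_m$ and $H_m=\hat H_m$ on $P_m$ for all $m$. The branches are analytic and $P_m$ has accumulation points inside each of them, so the towers are equal. \qed

\section{Proofs of Theorems~\ref{main} and~\ref{bounded}}\label{sfinal}
\paragraph{Proof of Theorem~\ref{bounded}.}
If (a) failed, a subsequence would produce two different towers in $\cT_\ell^\flat$ with the same combinatorics. This contradicts Theorem~\ref{rigid}.

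Every $\omega\in\Sigma_N$ is the combinatorics of a tower in each of our spaces: start from maps whose combinatorics contains all finite words. By Theorem~\ref{rigid} the map from $\cT_\infty$ to $\Sigma_N$ is a continuous bijection of compact spaces, hence a homeomorphism. Let $H_{\infty,\omega}$ be level $0$ of the tower over $\omega$. It depends continuously on $\omega$ and $\cR H_{\infty,\omega}=H_{\infty,s\omega}$. By Proposition~\ref{flat} it has a single critical point, which is flat.

Suppose that (b) fails for some $\epsilon$. Then there are $\ell_k\to\infty$ and towers in $\cT_{\ell_k}\cup\cT_{\ell_k}^\flat$, with combinatorics $\omega^k$, whose level $0$ is at distance at least $\epsilon$ from $H_{\infty,\omega^k}$. A limit is a tower in $\cT_\infty$, with some combinatorics $\omega$, whose level $0$ is not $H_{\infty,\omega}$. This is a contradiction. \qed

\paragraph{Proof of Theorem~\ref{main}.}
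By Theorem~\ref{rigid}, the tower in $\cT_\ell^\flat$ with constant combinatorics $\aleph$ is unique, so it equals its own shift. All its levels are one map $H_\ell^\flat$, which solves~(\ref{feig}) and is the only possible limit point of $\cR^nH$. By Lemma~\ref{epstein} its restriction to $[\gamma^-(\beta),\beta]$ belongs to $\cF_\ell$. This proves (a). The same argument in $\cT_\ell$ gives the classical solution $H_\ell$.

As $\ell\to\infty$, both families of towers can accumulate only at the unique tower in $\cT_\infty$ with constant combinatorics $\aleph$. Together with Proposition~\ref{flat} this proves (b), and shows that $|Z_\ell|\to0$.

Let $G_\ell$ and $\tau_\ell$ be the associated map and the scaling factor of $H_\ell^\flat$. Then $G_\ell\to G$ in a complex neighborhood of $[0,1]$, and $H_\ell^\flat\circ G_\ell=H_\ell^\flat/\tau_\ell$. So $G_\ell$ maps $Z_\ell=[x^-,x^+]$ onto itself. Comparing the leading terms at both edges gives $G_\ell'(x^-)G_\ell'(x^+)=\tau_\ell^{-2/\ell}$. Expansion~(\ref{liou}) for the pair $x^-,x^+$ now reads
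\[ \tau_\ell^{2/\ell}=1-\tfrac16\big(SG(x_0)+o(1)\big)|Z_\ell|^2 , \]
which is the formula in (c).

Finally, the maps $e^\pm$ of Lemma~\ref{epstein} continue the branches of $H_\ell^\flat$ into the plateau up to the points $X^\pm=e^\pm(-\infty)$, where they tend to infinity. We have $x^-<X^-\le X^+<x^+$. The identity $G_\ell^2\circ e^\pm(y)=e^\pm(\tau_\ell^{-2/\ell}y)$ shows that all four points are fixed by $G_\ell^2$. A diffeomorphism with negative Schwarzian derivative has at most three fixed points, so $X^-=X^+$. \qed

\end{document}
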